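\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\Gm{\mathbb{G}_m}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\Qb{\overline{\Q}}
\def\qed{\hfill$\square$\medskip}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\End}{{\rm End}}

\begin{document}

\title{{\bf Large Galois images over CM fields and the equation $x^4+dy^2=z^p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a CM field $K$, with an isogeny of non-square degree $N$ to its complex conjugate. We prove that, for $p$ beyond an explicit bound depending only on $K$ and $N$, the image of the mod $p$ representation of $E$ is not contained in the normalizer of a Cartan subgroup, split or non-split. Ellenberg and Le Fourn had treated imaginary quadratic fields. Our method is an Eisenstein descent in level $p^2$, controlled by the value of one $L$-function at $s=-2$. As an application we solve $x^4+dy^2=z^p$ for large $p$ over every totally real field of odd degree, under simple conditions on $d$.
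\end{abstract}

\section{Introduction}

Serre \cite{se} asked whether, for a given number field $K$, the representation $\bar\rho_{E,p}:G_K\to\GL_2(\F_p)$ is surjective for all elliptic curves $E/K$ without complex multiplication as soon as $p$ exceeds a bound independent of $E$. Over $\Q$, after the work of Mazur \cite{ma2} and of Bilu and Parent \cite{bp}, the remaining case is the normalizer of a non-split Cartan subgroup. The same subgroup obstructs the modular approach to equations such as
\begin{equation}\label{dioph}
x^4+dy^2=z^p .
\end{equation}
The solution $(1,0,1)$ produces a newform with complex multiplication, and a Frey curve congruent to this form has its image in the normalizer of a Cartan subgroup. Ellenberg \cite{el}, for $d=1$, and Dieulefait and Jim\'enez Urroz \cite{dj}, for $d=2,3$, could discard such forms because their Frey curves are defined over an imaginary quadratic field and are isogenous to their conjugates. We show that the same holds over every CM field.

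Throughout, $K$ is a CM field, $F$ is its maximal totally real subfield, $\chi$ is the quadratic character of $K/F$, and $\bar E$ is the complex conjugate of $E$. The value $L(-2,\chi)$ is a non-zero rational number. An {\it $F$-curve of degree $N$} will mean an elliptic curve $E/K$ without complex multiplication that admits a cyclic isogeny $\phi:\bar E\to E$ of degree $N$ over $\Qb$. This isogeny is unique up to sign, so it commutes with $G_K$ up to sign.

\begin{thm}\label{main}
Let $K$ be a CM field of degree $n$ and let $E/K$ be an $F$-curve whose degree $N$ is not a square. Let $p$ be a prime that is unramified in $K$, does not divide the numerator of $L(-2,\chi)$, and satisfies
$$p>10^7n^2\bigl(\sqrt N+985+4\log n\bigr)^2 .$$
Then the image of $\bar\rho_{E,p}$ is not contained in the normalizer of a Cartan subgroup, and $\bar\rho_{E,p}$ is either surjective or reducible. If moreover $E$ is semistable at the primes above $p$, and $p$ exceeds an effective constant depending only on $K$, then $\bar\rho_{E,p}$ is surjective.
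\end{thm}

The condition on $N$ is the natural one. The conjugate of $\phi$ is its dual, up to sign. So if $N=N_0m^2$, factoring $\phi$ into isogenies of degrees $m$, $N_0$, $m$ shows that $E$ is $K$-isogenous to an $F$-curve of degree $N_0$. Thus we only exclude the curves that are isogenous to one with $j$-invariant in $F$.

Theorem \ref{main} lets us solve (\ref{dioph}) without computing any space of modular forms.

\begin{thm}\label{fermat}
Let $F$ be a totally real field of odd degree, let $d\in\O_F$ be totally positive, and put $K=F(\sqrt{-d})$. Suppose that no prime of $F$ above $2$ splits in $K$ and that $\pm1$ are the only roots of unity in $K$. Then, for all sufficiently large primes $p$, equation (\ref{dioph}) has no solution in $\O_F$ with $x,z$ coprime and $xy\ne0$.
\end{thm}

For $F=\Q$, Ellenberg \cite{el} proved a large image theorem for curves with a prime of potentially multiplicative reduction not dividing $6$. Le Fourn \cite{lf} removed that hypothesis and obtained a bound independent of $N$. He asked about $\Q$-curves over larger fields, in particular non-real polyquadratic ones, and pointed to the non-split Cartan case as the main difficulty. Those fields are CM, so Theorem \ref{main} settles that case for each $N$. We know of no earlier result of this kind for $F\neq\Q$. Over larger fields, forms with complex multiplication are usually discarded by assuming Darmon's large image conjecture, as in \cite{cpv}. Equation (\ref{dioph}) has been treated over $\Q$ for further small values of $d$ in \cite{pv} and for a family of prime values in \cite{gpv}. Its signature has been studied over number fields in \cite{vi}.

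\

The arguments of \cite{el} and \cite{lf}, like those of Darmon and Merel \cite{dm}, need a quotient of rank zero of a twisted modular Jacobian. They obtain it from the non-vanishing of a central $L$-value. Over $F$ the relevant $L$-functions have degree $2[F:\Q]$, and averaging them is out of reach.

We use instead the newforms $f$ of level $p^2$ with
$$a_\ell(f)\equiv \ell^{3}+\ell^{-2}\pmod{\mathfrak p},\qquad \mathfrak p\mid p .$$
They exist for every large $p$. A descent reduces the rank of the corresponding abelian variety $A_f$, twisted by $\chi$, to one eigenspace of the class group of $K(\zeta_p)$. Because the exponents $3$ and $-2$ do not vary with $p$, that eigenspace is governed by the fixed number $L(-2,\chi)$, whatever the degree of $F$. We then show that, at a pole of $j(E)$, the curves $E$ and $\bar E$ reduce to two cusps that remain distinct in the Eisenstein quotient. In the non-split case this replaces the usual formal immersion argument.

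Eisenstein descent and its use with cusps are due to Mazur \cite{ma1}. Eisenstein primes of characteristic $p$ in level $p^2$ were studied by Gross and Lubin \cite{gl}, and the order of the cuspidal group of the non-split Cartan curve was computed by Carlucci \cite{ca}. Our last step, from integrality of $j$ to a bound for $p$, follows \cite{bp} and \cite{lf}.

Our results have the following limits. The bound in Theorem \ref{main} depends on $N$, and we do not exclude reducibility when $E$ has additive reduction above $p$. Theorem \ref{fermat} is not effective, and for $F=\Q$ it leaves out $d\equiv7\pmod 8$.

Section 2 deduces Theorem \ref{fermat} from Theorem \ref{main}. Sections 3 to 5 prove Theorem \ref{main} and do not depend on Section 2.

\section{The diophantine equation $x^4+dy^2=z^p$}

Let $F$, $d$ and $K$ be as in Theorem \ref{fermat}. The two hypotheses on $K$ enter through the following lemma.

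\begin{lem}\label{kron}
Let $u\in K$ satisfy $u\bar u=1$. If $j=64(u+4)^3/u^2$ is integral at every odd prime, then $u=\pm1$, and so $j=8000$ or $1728$.
\end{lem}
{\it Proof:} An odd prime at which $u$ is not a unit is a pole of $j$. The primes above $2$ are fixed by conjugation, so $u$ is a unit there too. All conjugates of $u$ have absolute value $1$, so $u$ is a root of unity. \qed

Suppose that for infinitely many $p$ there is a solution $(A,B,C)$ with $A,C$ coprime and $AB\neq0$. We may discard finitely many $p$ whenever we need to. Put $\alpha=A^2+B\sqrt{-d}$ and $u=\alpha/\bar\alpha$, and take the Frey curve of \cite{dj},
$$E:\ Y^2=X^3+4AX^2+2\alpha X .$$
It has $c_4=32(\alpha+4\bar\alpha)$, $\Delta=2^9\alpha^2\bar\alpha$ and $j=64(u+4)^3/u^2$.

Since $\alpha\bar\alpha=C^p$ and $\alpha+\bar\alpha=2A^2$, no odd prime divides both $\alpha$ and $\bar\alpha$. So an odd prime $w$ of bad reduction is split over $F$, is multiplicative, and has $p\mid w(\Delta)$. As $u\ne\pm1$, Lemma \ref{kron} shows that such a prime exists. Hence $E$ has no complex multiplication, and the height of $j$ tends to infinity with $p$.

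The quotient of $\bar E$ by $(0,0)$ is the twist of $E$ by $-2$. This gives an isogeny $\phi:\bar E\to E$ of degree $2$ that multiplies $dX/Y$ by a fixed square root of $-2$. By Theorem \ref{main}, $\bar\rho_{E,p}$ is surjective.

\

We descend to $F$ as in \cite{ri}. For $\sigma\in G_F$ let $(\phi_\sigma,\lambda_\sigma)$ be $(1,1)$ if $\sigma\in G_K$, and $(\phi,\sqrt{-2})$ otherwise. The cocycle
$$\xi(\sigma,\tau)=\phi_\sigma\,{}^\sigma\!\phi_\tau\,\phi_{\sigma\tau}^{-1}=\lambda_\sigma\,\sigma(\lambda_\tau)\,\lambda_{\sigma\tau}^{-1}\in\Q^*$$
does not depend on the solution. By Tate's theorem there is a locally constant $\beta:G_F\to\Qb^*$ with $\xi(\sigma,\tau)=\beta(\sigma)\beta(\tau)/\beta(\sigma\tau)$. We fix $\beta$, and an embedding $\Qb\subset\Qb_\ell$ for each $\ell$. Then $\rho_\ell(\sigma)=\beta(\sigma)^{-1}\phi_\sigma\circ\sigma$ defines a compatible family of representations of $G_F$ on $T_\ell E\otimes\Qb_\ell$. For a complex conjugation $\sigma$, the map $\phi\circ\sigma$ has trace $0$ and determinant $-2$. In particular the family is totally odd.

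We need two known results.

\begin{itemize}
\item (\cite{akt}, building on Langlands, Tunnell and Manoharmayum.) An absolutely irreducible, totally odd representation $G_F\to{\rm PGL}_2(\F_\ell)$ is modular if $\ell=3$, or if $\ell=7$ and complex conjugations have non-square determinant.
\item (\cite{bd}, Th\'eor\`eme 3.2.2.) Let $\ell\ne2,5$, and let $\bar\rho:G_F\to\GL_2(\overline\F_\ell)$ be modular and irreducible on $G_{F(\zeta_\ell)}$. Consider lifts that are potentially semistable of Hodge--Tate weights $0,1$ above $\ell$, with a fixed determinant that is cyclotomic up to finite order. Every such lift with finite ramification comes from a Hilbert newform of parallel weight $2$. Given such local lifts at all finite places, almost all unramified, there is a global one with the same Weil--Deligne types.
\end{itemize}

Since $-2$ is not a square modulo $7$, our family is modular unless $E[3]$ and $E[7]$ are both absolutely reducible over $K(\zeta_{21})$. In that case $E$ gives a $K(\zeta_{21})$-point on one of four modular curves of level $42$, with Borel structure at $2$ and Borel or non-split Cartan structure at $3$ and $7$. Each of them is a cover, ramified at cusps, of one of the genus one curves $X_0(14)$ and $X_{\rm ns}(7)$. So it has genus at least $2$, and by Faltings' theorem only finitely many $j$ occur. Hence the family is modular for large $p$.

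Let $S$ consist of the primes of $F$ that divide $2d$ or ramify in a fixed Galois extension through which $\beta$ factors. At $v\notin S$ the representation $\bar\rho_p$ is unramified if $v\nmid p$ and finite flat if $v\mid p$. At $v\in S$ the conductor of $\rho_p$ is bounded, as conductors of elliptic curves over a given local field are bounded. By the second result above, $\bar\rho_p$ comes from a newform of parallel weight $2$ and bounded level. So one newform $f$ occurs for infinitely many $p$, and we keep only those $p$.

\vskip5pt
{\bf Case} (i){\bf : $f$ has complex multiplication.}
\vskip5pt

\noindent Then $\bar\rho_p$ has solvable image. This contradicts the surjectivity of $\bar\rho_{E,p}$.

\vskip5pt
{\bf Case} (ii){\bf : $f$ does not have complex multiplication.}
\vskip5pt

\noindent Fix $\ell$ and put $r(\sigma)=\beta(\sigma)\rho_{f,\ell}(\sigma)$. This is a representation on $G_K$, and it is irreducible on every open subgroup of $G_K$.

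Let $\sigma\in G_F$ be a Frobenius element at $v\notin S$. The trace of $\phi_\sigma\circ\sigma$ on $E[p]$ is the reduction of an integer bounded in terms of $v$. Indeed, it is the trace of an endomorphism of degree at most $2\,{\rm N}v$ in the case of good reduction, and $\pm({\rm N}v+1)$ otherwise. The algebraic number ${\rm tr}\,r(\sigma)$ is congruent to it for infinitely many $p$. Therefore ${\rm tr}\,r(\sigma)\in\Z$.

As $[F:\Q]$ is odd, $\rho_{f,\ell}$ occurs in the Jacobian of a Shimura curve \cite{cy}. After twisting by the finite order character $\beta|_{G_K}$, we find a simple abelian variety $W/K$ whose Tate module contains $r|_{G_K}$. Put $D=\End_K(W)\otimes\Q$. The constituents of $T_\ell W\otimes\Qb_\ell$ correspond to the embeddings of the centre of $D$, and their Frobenius traces are conjugate. Our traces are rational, so by Faltings' theorem $T_\ell W\otimes\Qb_\ell\cong r^{\oplus m}$, where $m=\dim W$, and $D$ is a central division algebra of dimension $m^2$ over $\Q$. It is also the full endomorphism algebra over $\Qb$. It acts on $H_1(W,\Q)$, so $m\le2$.

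The representation $r$ and its conjugate are isomorphic on an open subgroup. So there is a quasi-isogeny $\nu:\bar W\to W$ over $\Qb$, and by Skolem--Noether we may take it to commute with $D$. By Schur's lemma, for $\sigma\notin G_K$ the map $\nu\circ\sigma$ acts on $r^{\oplus m}$ as $t\,r(\sigma)$ for a scalar $t$. This scalar does not depend on $\sigma$, since $\xi(\sigma,\tau)=1$ for $\tau\in G_K$.

Now let $\sigma$ be a Frobenius element at a good inert prime with ${\rm tr}\,r(\sigma)\neq0$. One exists because $f$ has no complex multiplication. Then $\nu\circ\sigma$ is induced by a quasi-isogeny of the reduction of $W$, so its trace is rational. Hence $t\in\Q^*$, and we rescale $\nu$ to have $t=1$.

Define $\nu_\sigma$ in the same way as $\phi_\sigma$. Then $\nu_\sigma\,{}^\sigma\nu_\tau\,\nu_{\sigma\tau}^{-1}=\xi(\sigma,\tau)$. So the maps $\lambda_\sigma^{-1}\nu_\sigma\circ\sigma$ form a continuous semilinear action of $G_F$ on ${\rm Lie}(W)\otimes_K\Qb$, which commutes with $D$. By Galois descent, $D\otimes F$ acts on an $F$-vector space of dimension $m$. So $F$ splits $D$, and since $[F:\Q]$ is odd we get $m=1$.

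Thus $W$ is an elliptic curve without complex multiplication, and $\nu$ is a quasi-isogeny of degree $2$. After a $K$-isogeny, $W$ is an $F$-curve of degree $2$. Write it as $Y^2=X^3+aX^2+bX$, with $(0,0)$ in the kernel of the $2$-isogeny to $\bar W$, and put $u'=4b/(a^2-4b)$. Then $j(W)=64(u'+4)^3/u'^2$. Passing to the quotient by $(0,0)$ inverts $u'$, so $u'\bar u'=1$.

For infinitely many $p$ the module $W[p]\cong E[p]$ is unramified outside $2p$. So $W$ has good reduction at all odd primes. By Lemma \ref{kron}, $W$ has complex multiplication. This contradiction proves Theorem \ref{fermat}.

\section{The cusps of the Cartan modular curves}

From now on $p>37$. We write $\omega$ for the mod $p$ cyclotomic character and for its Teichm\"uller lift, and $\F_p(i)$ for $\F_p$ with the action of $\omega^i$. We fix a primitive $p$-th root of unity $\zeta$.

The normalizers of Cartan subgroups are the similitude groups of non-degenerate binary quadratic forms over $\F_p$. The form is isotropic in the split case and anisotropic in the non-split case. Fix one of the two types. Let $X/\Q$ be the compactified modular curve of pairs $(E,Q)$, where $Q$ is a form of that type on $E[p]$, taken up to scalars. It has a smooth model over $\Z[1/p]$. Let $J$ be its Jacobian.

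The polynomial ring $\T=\Z[T_\ell:\ell\ne p]$ acts on $J$ through the usual correspondences, which satisfy the Eichler--Shimura relation. We consider the maximal ideal
$$\m=(p,\ T_\ell-\ell^3-\ell^{-2}:\ \ell\neq p),\qquad \T/\m=\F_p .$$

A cusp $c$ is given by a form $Q$ on the $p$-torsion of the Tate curve $\Gm/q^\Z$. Define
$$\kappa(c)=Q(\zeta)^2/\,{\rm disc}\,Q\ \in\F_p ,$$
with the discriminant taken in the basis $(\zeta,q^{1/p})$. This does not depend on the scaling of $Q$ or on the choice of $q^{1/p}$. It vanishes exactly when $\mu_p$ is isotropic, which can happen only in the split case.

An isogeny $\Gm/q^\Z\to\Gm/q'^{\,\Z}$ is, up to sign, of the form $x\mapsto x^a$ with $q^a=q'^{\,b}$ and $a,b\ge1$. Its degree is $ab$. On $p$-torsion it is triangular with diagonal entries $a$ and $b$. So if $p\nmid ab$, transporting $Q$ along it has the effect
\begin{equation}\label{trans}
\kappa\longmapsto (b/a)^2\,\kappa .
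\end{equation}

Let $\mathcal C\subset J(\Qb)$ be the group of classes of degree zero divisors supported on the cusps. It is finite by the Manin--Drinfeld theorem.

\begin{lem}\label{cusp}
The linear extension of $\kappa$ induces a surjective homomorphism of $\T$-modules $\kappa:\mathcal C\to\T/\m$.
\end{lem}
{\it Proof:} Of the $\ell+1$ isogenies of degree $\ell$ from the Tate curve, one has $(a,b)=(\ell,1)$ and the others have $(a,b)=(1,\ell)$. By (\ref{trans}), $\kappa(T_\ell c)=(\ell^{-2}+\ell^3)\kappa(c)$. Also $\kappa$ is not constant on the cusps. It remains to show that $\kappa({\rm div}\,g)=0$ for every modular unit $g$ on $X_{\Qb}$.

Fix a form $Q_0$ of our type on $V=\F_p^2$. It defines a map $X(p)\to X$ over $\Qb$, of degree prime to $p$. The cusps of $X(p)$ are the pairs $\pm\lambda$ of non-zero vectors of $V$, where $\lambda$ is the vector corresponding to $\zeta$. The value of $\kappa$ at the image of $\pm\lambda$ is $Q_0(\lambda)^2/{\rm disc}\,Q_0$. Let $\Phi(\lambda)\in\Z_p$ be the Teichm\"uller lift of $Q_0(\lambda)^2$. It suffices to prove that
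\begin{equation}\label{sum}
\sum_{\lambda\ne0}\Phi(\lambda)\,{\rm ord}_\lambda(g)\in p\Z_p
\end{equation}
for every modular unit $g$ on $X(p)$.

By Kubert and Lang (\cite{kl}, Chapter 4, Theorem 1.3), such a unit is a constant times a product of integral powers of Siegel functions $g_x$, with $0\ne x\in V$. In terms of the parameter $q^{1/p}$,
$${\rm ord}_\lambda(g_x)=\frac p2\,B_2\Bigl(\Bigl\{\frac{\det(x,\lambda)}p\Bigr\}\Bigr),\qquad B_2(T)=T^2-T+\frac16 .$$
We have $\Phi(t\lambda)=\omega(t)^4\Phi(\lambda)$. So for $g=g_x$ the terms of (\ref{sum}) with $\det(x,\lambda)=0$ add up to zero, and the sum equals
$$\Bigl(\sum_{t=1}^{p-1}\omega(t)^4\Bigl(\frac{t^2}{2p}-\frac t2+\frac p{12}\Bigr)\Bigr)\Bigl(\sum_{\det(x,\lambda)=1}\Phi(\lambda)\Bigr).$$
The first factor lies in $\Z_p$, because $\sum_t t^6\equiv0\pmod p$. The second factor is, modulo $p$, the sum of a polynomial of degree at most $4$ over an affine line. So it lies in $p\Z_p$. \qed

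\section{A descent over CM fields}

The Jacobian $J$ is isogenous over $\Q$ to a product of abelian varieties $A_f$, where $f$ is a newform of weight $2$ and trivial character, either of level $p$, or of level $p^2$ with Atkin--Lehner eigenvalue $+1$. In the split case this holds because $X=X_0(p^2)/w_{p^2}$. In the non-split case it is Chen's theorem \cite{ch}. The isogeny commutes with $\T$ by the Eichler--Shimura relation.

We call a newform of one of these two kinds {\it Eisenstein} if, for some prime $\mathfrak p\mid p$ of its coefficient field, $a_\ell(f)\equiv\ell^3+\ell^{-2}\pmod{\mathfrak p}$ for all $\ell\ne p$. Equivalently, $\bar\rho_{f,\mathfrak p}^{\,ss}=\omega^3\oplus\omega^{-2}$. If $f$ is not Eisenstein, some element of $\T\setminus\m$ kills $A_f$. No such element kills $J$, by Lemma \ref{cusp}. So Eisenstein newforms exist.

For a $\Gal(K/F)$-module $M$, let $M^-$ be the part on which conjugation acts by $-1$. We prove the following.

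\begin{thm}\label{descent}
Let $p>37$ be unramified in $K$ and prime to the numerator of $L(-2,\chi)$. Then $A_f(K)^-$ is finite for every Eisenstein newform $f$. Moreover, $J(K)^-$ is killed by an element of $\T\setminus\m$.
\end{thm}

We need three lemmas, and the following fact from \cite{ot}. Let $L/\Q_p$ have ramification index $e$ and normalized valuation $v_L$. A finite flat group scheme over $\O_L$ with generic fibre $\F_p(i)$ is ${\rm Spec}\,\O_L[T]/(T^p-\delta T)$, where
\begin{equation}\label{oort}
0\le v_L(\delta)\le e,\qquad v_L(\delta)\equiv ie\pmod{p-1}.
\end{equation}
Its discriminant has valuation $p\,v_L(\delta)$.

\begin{lem}\label{type}
Let $f$ be Eisenstein. Then $f$ has level $p^2$. For $\ell\neq p$, inertia at $p$ acts on $T_\ell A_f$ through a cyclic group of order $e$, with $e\mid p+1$ and $e>12$. The eigenvalues of a generator are primitive $e$-th roots of unity.
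\end{lem}
{\it Proof:} The local component of $f$ at $p$ has trivial central character and conductor $p$ or $p^2$. So it is a twist of the Steinberg representation by a character of order at most $2$, a tamely ramified principal series, or a supercuspidal representation of depth zero.

In the first case the two characters of $\bar\rho_{f,\mathfrak p}$ on inertia have ratio $\omega^{\pm1}$. But their ratio is $\omega^{\pm5}$.

In the second case the inertial type is $\omega^i\oplus\omega^{-i}$ for some $i$, and the Atkin--Lehner eigenvalue is $(-1)^i$. So $i$ is even. There are no cusp forms of weight $2$ and level $1$, so $\omega^{2i}\neq1$, and the newforms $f\otimes\omega^{\pm i}$ have level $p$. If neither were ordinary at $\mathfrak p$, then $\bar\rho_{f,\mathfrak p}$ would be irreducible at $p$ (\cite{sa}, Theorem 6.11). So we may assume that $f\otimes\omega^i$ is ordinary. One of $\omega^{i+3}$ and $\omega^{i-2}$ is then unramified at $p$. As $i$ is even, $\omega^i=\omega^2$. We have found an ordinary form in $S_2(\Gamma_1(p),\omega^4)$. By Hida theory \cite{hi}, the ordinary part of this space has the same dimension as that of $S_6({\rm SL}_2(\Z))=0$, a contradiction.

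So $f$ is supercuspidal at $p$, of type $\theta\oplus\theta^p$ with $\theta^{p+1}=1$. Let $e$ be the order of $\theta$. Local-global compatibility \cite{cy} gives all the assertions except $e>12$. The variety $A_f$ has good reduction over $\Q_p(p^{1/e})$, and $\F_p(3)$ is a subquotient of $A_f[p]$. So (\ref{oort}) gives $3e\ge p-1>36$. \qed

\begin{lem}\label{local}
Let $k/\Q_p$ be finite and unramified, and let $\varphi:B\to B'$ be an isogeny of abelian varieties over $k$ with kernel $\F_p(-2)$. If $B$ has good reduction over $L=k(p^{1/(p+1)})$, then $\varphi(B(k))=B'(k)$.
\end{lem}
{\it Proof:} Over $\O_L$ the isogeny extends to the abelian schemes, with a finite flat kernel $\mathcal G$. By (\ref{oort}), with $e=p+1$ and $i=-2$, this kernel has $v_L(\delta)=p-5$. Let $y\in B'(k)$. Its preimage over $\O_L$ is a $\mathcal G$-torsor ${\rm Spec}\,R$. The torsor becomes isomorphic to $\mathcal G$ after a faithfully flat base change, so
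$$v_L({\rm disc}\,R)=p(p-5).$$

Suppose that $y\notin\varphi(B(k))$. Then $G_k$ acts on $\varphi^{-1}(y)$ by affine maps, with linear part $\omega^{-2}$ and no common fixed point. The image is therefore $G=\F_p\rtimes\F_p^{*2}$, and $\varphi^{-1}(y)={\rm Spec}\,M$ for a field $M$ of degree $p$ over $k$. The inertia subgroup of $G$ is normal and maps onto $\F_p^{*2}$, so it is all of $G$. Its tame quotient has order $h=(p-1)/2$, and its fundamental character is $\omega^2$.

Let $b\ge1$ be the ramification break of the subgroup $\F_p$, in the lower numbering. The group $G$ acts on this subgroup by the $b$-th power of the fundamental character (\cite{cl}, Chapter IV, Proposition 9). So $\omega^{2b}=\omega^{-2}$, which gives $b\ge h-1$.

The upper break is $b/h$, and the tame extension $L/k$ multiplies it by $p+1$. The conductor-discriminant formula then gives
$$v_L({\rm disc}\,ML/L)=(p-1)\Bigl(1+\frac{(p+1)b}h\Bigr)\ge p-1+(p+1)(p-3)>p(p-5).$$
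This is impossible, since $R$ is an order in $ML$. \qed

\begin{lem}\label{global}
Under the hypotheses of Theorem \ref{descent}:
\begin{itemize}
\item[(a)] a class in $H^1(K,\F_p(3))^-$ that is unramified outside $p$ is zero;
\item[(b)] a class in $H^1(K,\F_p(-2))^-$ that is unramified everywhere is zero.
\end{itemize}
\end{lem}
{\it Proof:} Let ${\rm Cl}$ be the $p$-part of the class group of the CM field $K_1=K(\zeta)$. The group $\Gal(K_1/F)$ has order prime to $p$. Its character $\psi=\chi\omega^{-2}$ is totally odd, differs from $\omega$, and is ramified at every prime above $p$. By Wiles' theorem (\cite{wi1}, and \cite{wi2}, Theorem 3), the eigenspace ${\rm Cl}^\psi$ has the same order as $\Z_p/L(0,\psi^{-1})$.

The $p$-adic $L$-function of the non-trivial even character $\chi\omega^3$ is given by a power series over $\Z_p$ \cite{dr}. So its values at $0$ and $-2$ are congruent:
$$L(0,\chi\omega^2)\equiv L(-2,\chi)\prod_{v\mid p}\bigl(1-\chi(v)\,{\rm N}v^2\bigr)\not\equiv0\pmod p .$$
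Hence ${\rm Cl}^\psi=0$. Restriction to $K_1$ embeds the classes in (b) into ${\rm Hom}({\rm Cl}^\psi,\F_p)$, so they vanish.

By Kummer theory, a class in (a) is an element $x$ of $(K_1^*/K_1^{*p})^\psi$ whose valuations outside $p$ are divisible by $p$. Its valuations above $p$ are also divisible by $p$, because $\psi$ is non-trivial on the inertia groups there. Since ${\rm Cl}^\psi=0$, the class $x$ comes from the $\psi$-eigenspace of the units modulo $p$-th powers. The odd part of that group is generated by a root of unity, on which Galois acts by $\omega\ne\psi$. So $x$ is trivial. \qed

\noindent{\it Proof of Theorem \ref{descent}:} Let $f$ be Eisenstein at $\mathfrak p$. Choose $A$ isogenous to $A_f$ with an action of the ring of integers $\O$ of the coefficient field. Let $\varpi$ generate a positive power of $\mathfrak p$. Every Jordan--H\"older factor of the $G_\Q$-module $A[\varpi]$ is $\F_p(3)$ or $\F_p(-2)$. So $\varpi$ is a composite of isogenies $\varphi:B\to B'$ over $\Q$ with these kernels.

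For each of them the Kummer map
$$B'(K)/\varphi(B(K))\hookrightarrow H^1(K,\ker\varphi)$$
commutes with $\Gal(K/F)$. Its image is unramified outside $p$, because $B$ has good reduction there. If $\ker\varphi=\F_p(-2)$, the image is also trivial at the primes above $p$, by Lemmas \ref{type} and \ref{local}. In both cases Lemma \ref{global} shows that the minus part of the image is zero.

So $\varpi$ is surjective on $(A(K)\otimes\Z[\frac12])^-$. This is a finitely generated $\O[\frac12]$-module, and $\varpi$ is not a unit. The module therefore has rank zero, which proves the first assertion.

The factors $A_f$ of $J$ with $f$ not Eisenstein are killed by elements of $\T\setminus\m$. So some $t_1\notin\m$ maps $J(K)^-$ into $J(K)_{\rm tors}$. By the Eichler--Shimura relation and Chebotarev's theorem, every $\sigma\in G_\Q$ satisfies $(\sigma-\omega(\sigma)^3)(\sigma-\omega(\sigma)^{-2})=0$ on $J[\m]$. Taking $\sigma\in G_K$ with $\omega(\sigma)$ a generator of $\F_p^*$, we see that $J(K)[\m]=0$. So the finite module $J(K)_{\rm tors}$ is killed by some $t_2\notin\m$, and $t_1t_2$ kills $J(K)^-$. \qed

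\section{An explicit bound for the prime $p$}

We first combine the two previous sections to show that $j(E)$ has no poles.

\begin{thm}\label{integral}
Let $E/K$ be an $F$-curve of non-square degree $N$. Let $p>\max(37,N+1)$ be unramified in $K$ and prime to the numerator of $L(-2,\chi)$. If the image of $\bar\rho_{E,p}$ lies in the normalizer of a Cartan subgroup, then $j(E)\in\O_K$.
\end{thm}
{\it Proof:} We begin with a standard fact (\cite{se}, \S1), valid for every elliptic curve over $K$:
\begin{equation}\label{order}
\mbox{the projective image of $\bar\rho_{E,p}$ has an element of order greater than $6$.}
\end{equation}
Indeed, at a prime above $p$ the curve becomes semistable over a field of ramification index at most $6$. If the reduction is ordinary or multiplicative, inertia gives an element of projective order at least $(p-1)/6$. If it is supersingular, the Newton polygon of multiplication by $p$ has one slope or two. These give an element of projective order at least $(p+1)/6$, or of order $p$, respectively.

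An element as in (\ref{order}) that normalizes a Cartan subgroup lies in it and determines it. So $E[p]$ carries a unique $G_K$-stable non-degenerate form $Q$ up to scalars. Let $P=(E,Q)\in X(K)$. By uniqueness, $\phi$ carries the form of the conjugate point $\bar P$ to $Q$.

Suppose that $v(j(E))<0$ at a prime $v$ of residue characteristic $\ell$, and extend $v$ to $\Qb$. Over $\overline K_v$ both $\bar E$ and $E$ are Tate curves, and $\phi$ is given by a pair $(a,b)$ with $ab=N$. As $N$ is not a square, $0<|a\pm b|\le N+1<p$. The forms on these Tate curves determine cusps $c$ for $P$ and $c'$ for $\bar P$. By (\ref{trans}),
\begin{equation}\label{two}
\kappa(c)=(b/a)^2\kappa(c'),\qquad (b/a)^2\neq1\ \mbox{in }\F_p .
\end{equation}

\vskip5pt
{\bf Case} (i){\bf : $\kappa(c)\neq0$.}
\vskip5pt

\noindent This always holds for a non-split Cartan subgroup. An element $\sigma\in G_{K_v}$ acts on the basis $(\zeta,q^{1/p})$, up to sign, by a triangular matrix with diagonal $(\omega(\sigma),1)$. It preserves $Q$ up to scalars, so $\omega(\sigma)^2\kappa(c)=\kappa(c)$. As $p$ is unramified in $K$, this forces $\ell\ne p$. So $X$ has good reduction at $v$, and $P,\bar P$ have the same reductions as $c,c'$.

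By Theorem \ref{descent} there is $t\notin\m$ with $t[P-\bar P]=0$. Then $t[c-c']$ is a torsion point that reduces to zero, so its order is a power of $\ell$. Hence $\kappa(t[c-c'])=0$. By Lemma \ref{cusp} this gives $\kappa(c)=\kappa(c')$, contradicting (\ref{two}).

\vskip5pt
{\bf Case} (ii){\bf : $\kappa(c)=0$.}
\vskip5pt

\noindent Now $X=X_0(p^2)/w_{p^2}$, and $\mu_p$ is one of the two isotropic lines for each curve. The lines are rational over an extension $K'/K$ of degree at most $2$. It is the same extension for both curves, because $\phi$ matches their lines. Ordering the lines with $\mu_p$ first, we lift $P,\bar P$ to points $R,R'\in X_0(p^2)(K')$ in the residue disc of $\infty$. Their parameters $z,z'$ in that disc are $p$-th roots of the two Tate parameters. So $|z|\neq|z'|$, because $a\ne b$.

Choose an Eisenstein newform $f$. Let $\T_0$ be the full Hecke algebra of $J_0(p^2)$, and let $I$ be its intersection with the factor of $\T_0\otimes\Q$ that belongs to $f$. The abelian variety $A=I\cdot J_0(p^2)$ is isogenous to $A_f$, the group $I$ is free of rank $g=\dim A$, and $\T_0/I$ is torsion-free.

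Put $y=[R-R']$. For $t\in I$ we have $2ty=t(1+w_{p^2})y$, and $(1+w_{p^2})y$ is the pull-back of $[P-\bar P]$. So $2ty\in A(K)^-$. By Theorem \ref{descent}, $Iy$ is a finite subgroup of $A(K')$.

Suppose that $\ell\neq p$. Let $\gamma$ generate the image of inertia in Lemma \ref{type}. Then $A(K')[\ell^\infty]$ is fixed by $\gamma^2$. The characteristic polynomial of $\gamma^2$ on $T_\ell A$ is a power of the $e'$-th cyclotomic polynomial, for some $e'>6$. That cyclotomic polynomial has degree at least $4$, and its value at $1$ is $1$ or a prime. Hence
$$|A(K')[\ell^\infty]|\le\ell^{\,g/2}<|I/\ell I| .$$
So the map $I/\ell I\to Iy/\ell Iy$ is not injective. This gives $t\in I\setminus\ell I$ with $ty=0$, and then $t\notin\ell\,\T_0$.

By the $q$-expansion principle, the cotangent space of $J_0(p^2)_{\F_\ell}$ is ${\rm Hom}(\T_0,\F_\ell)$, the pairing being given by the first Fourier coefficient. So, as in \cite{ma2}, the map $x\mapsto t[x-\infty]$ is a formal immersion at $\infty$ in characteristic $\ell$. It is therefore injective on the residue disc. This gives $R=R'$, a contradiction.

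Suppose that $\ell=p$. The line $\mu_p$ is $G_{K_v}$-stable, so both lines are, and $z,z'\in K_v$. Hence $|z|,|z'|\le|p|$. Take a non-zero $t\in I$ with $ty=0$. By the N\'eron property, $x\mapsto t[x-\infty]$ maps the formal disc at $\infty$ to the formal group of $A$. Some invariant differential on $A$ pulls back to $\sum a_n(f)z^{n-1}dz$. Evaluating the corresponding formal logarithm, we get
$$\sum_{n\ge1}\frac{a_n(f)}n\,z^n=\sum_{n\ge1}\frac{a_n(f)}n\,z'^{\,n}.$$
On each side the first term is strictly the largest. So $|z|=|z'|$, again a contradiction. \qed

\noindent{\bf Remark:} For $K=\Q(\sqrt{-2})$ and $\Q(\sqrt{-3})$ the values of $L(-2,\chi)$ are $-3$ and $-2/9$. So for the Frey curves of \cite{dj}, Theorem \ref{integral} applies to every $p>37$.

\medskip

Next we bound $j(E)$ at the infinite places.

\begin{lem}\label{arch}
Let $E/K$ be an $F$-curve of non-square degree $N$. Then $\log|\sigma(j(E))|\le2\pi\sqrt N+1$ for every embedding $\sigma:K\to\mathbb C$.
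\end{lem}
{\it Proof:} Write $\sigma E=\mathbb C/\Lambda$, with $\Lambda=\Z+\Z\tau$ and $\tau$ in the standard fundamental domain. Since $K$ is CM, $\sigma\bar E=\mathbb C/\bar\Lambda$. So $\phi$ is multiplication by a number $\gamma$ with $\gamma\bar\Lambda\subset\Lambda$ and $|\gamma|^2=N$. This number lies in $\Lambda$ but not in $\Z$, so ${\rm Im}\,\tau\le\sqrt N$. Now use $|j(\tau)|\le e^{2\pi\,{\rm Im}\,\tau}+2079$ (\cite{bmz}, Lemma 1) and $N\ge2$. \qed

We also need the following explicit form of Serre's theorem, from \cite{lf}.

\begin{thm}\label{lefourn} {\rm (Le Fourn)}
Let $E$ be an elliptic curve without complex multiplication, of stable Faltings height $h(E)$, over a number field $K$ of degree $n$. Then $\bar\rho_{E,p}$ is surjective for every prime $p$ unramified in $K$ with $p>10^7n^2(\max\{h(E),985\}+4\log n)^2$.
\end{thm}

\noindent{\it Proof of Theorem \ref{main}:} Suppose that the image lies in the normalizer of a Cartan subgroup. By Theorem \ref{integral} and Lemma \ref{arch}, the Weil height $h(j)$ of $j(E)$ is at most $2\pi\sqrt N+1$. The standard inequality $h(E)\le\frac1{12}h(j)+3$ gives $h(E)\le\sqrt N+4$. Then $\bar\rho_{E,p}$ is surjective by Theorem \ref{lefourn}, a contradiction.

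The exceptional subgroups are excluded by (\ref{order}), and the determinant is surjective. So, by Dickson's classification, $\bar\rho_{E,p}$ is surjective or reducible.

Finally, let $E$ be semistable above $p$, and suppose that $E[p]$ has a stable line, with character $\eta$. We argue as in \cite{mo} and \cite{fs}. The line is unique, since the image is not in a split Cartan subgroup. So $\phi$ maps its conjugate onto it, and $\eta^2$ is invariant under $\Gal(K/F)$. The character $\eta^{12}$ is unramified outside $p$. At $v\mid p$ we have $\eta=\omega^{s_v}$ on inertia, with $s_v\in\{0,1\}$, and the invariance gives $s_v=s_{\bar v}$.

Fix a prime $\mathfrak P$ of $\Qb$ above $p$. The numbers $s_v$ then define a function $\tau\mapsto s_\tau$ on the embeddings of $F$ in $\Qb$. By class field theory,
$$\prod_\tau\tau(\varepsilon)^{24s_\tau}\equiv1\pmod{\mathfrak P}\qquad\mbox{for all }\varepsilon\in\O_F^* .$$
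For each of the finitely many non-constant functions $s$, Dirichlet's unit theorem gives a unit for which the left side is not $1$. This bounds $p$ in terms of $F$.

If $s$ is constant, then $\eta^{12}$ or $(\omega\eta^{-1})^{12}$ is unramified everywhere. So $E$, or its quotient by the stable line, has a point of order $p$ over an extension of $K$ of degree at most $12h_K$, where $h_K$ is the class number. Merel's theorem \cite{me} bounds $p$ in this case too. \qed

\end{document}
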